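\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Twisted BPS cohomology for quartic double solids (via K3 surfaces)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the zero scheme of a very general Abel--Jacobi one-form on the moduli spaces of stable objects in the Kuznetsov component of a very general quartic double solid, for all primitive classes of odd square. It is a disjoint union of hyperk\"ahler manifolds, namely moduli spaces on the Noether--Lefschetz members of a pencil of quartic K3 surfaces. The components of each dimension are counted by an explicit modular form of weight 11. We deduce a closed formula for the Betti numbers of these moduli spaces with generic rank one coefficients.
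\end{abstract}
\maketitle

\section{Introduction}

In \cite{SM} Schlegel Mejia computed the BPS cohomology of several 2-Calabi--Yau categories in twice a primitive class. His aim was to test Davison's freeness conjecture and $\chi$-independence. Both have since been proved \cite{DHS,DHKSV}.

This paper takes up the same problem, the explicit computation of BPS cohomology, for a category whose Serre functor is $[2]$ only up to an involution: the Kuznetsov component of a quartic double solid. Its moduli spaces are not symplectic. They map to Lagrangian subvarieties of moduli spaces on a K3 surface \cite{PPZ}, and they carry holomorphic one-forms. We show that the zeros of such a form are again moduli spaces in 2-Calabi--Yau categories. Infinitely many K3 surfaces intervene as the class varies, and they are organised by Noether--Lefschetz theory.

\subsection{Moduli spaces on quartic double solids}
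Let $f\in\CC[x_0,\dots,x_3]$ be a very general quartic form and let
\[
Y=\{f+z^2=0\}\subset\PP(1,1,1,1,2),\qquad \CK=\langle\mathcal O_Y,\mathcal O_Y(1)\rangle^\perp\subset D^b(Y).
\]
The Euler form on the numerical Grothendieck group $\Lambda$ of $\CK$ is symmetric, and $N(v)=-\chi(v,v)$ makes $\Lambda$ the standard lattice $\ZZ^2$. Let $\sigma$ be the stability condition on $\CK$ constructed in \cite{BLMS}.

Throughout, $v\in\Lambda$ is \emph{primitive} and $N=N(v)$ is \emph{odd}. We write $N=4j-3$. By \cite[Theorem~1.1]{PPZ} the moduli space $\CM_v$ of $\sigma$-stable objects of class $v$ and fixed phase is smooth and projective of dimension $N+1$. For $N=1$ it is the Fano surface of lines \cite{PY}. The second Chern class defines the Abel--Jacobi map
\[
\Phi\colon\CM_v\longrightarrow J
\]
to the ten-dimensional intermediate Jacobian of $Y$. One-forms on $J$ correspond to quadratic forms $Q\in\CC[x_0,\dots,x_3]$ (Lemma~\ref{lm-forms}). Let $\omega_Q$ be the pullback to $\CM_v$ of the form attached to $Q$. For $c\in\CC^\times$ consider the quartic surface
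\[
S_c=\{f_c=0\}\subset\PP^3,\qquad f_c=f-Q^2/4c .
\]

\begin{theorem}\label{thm-zeros}
Let $Q$ be very general. For each smooth $S_c$ there are a functor $U_c\colon D^b(S_c)\to\CK$ and a stability condition $\sigma_c\in\Stab^\dagger(S_c)$ such that the $U_c$ induce an isomorphism of schemes
\[
\coprod_{(c,w)}\CM_{\sigma_c}(S_c,w)\xrightarrow{\ \sim\ }\{\omega_Q=0\}\subset\CM_v .
\]
The union runs over the finitely many pairs consisting of a smooth $S_c$ and a Mukai vector $w$ on it with $U_c(w)=v$ and $w^2\geq-2$. In particular the zero scheme is smooth, and each component is deformation equivalent to the Hilbert scheme of $n\geq0$ points on a K3 surface.
\end{theorem}

To count the components put
\[
\vartheta=\sum_{m\geq0}q^{(2m+1)^2/8},\qquad X=2E_2(q^2)-E_2(q)=1+24q+24q^2+96q^3+\cdots,
\]
and define integers $a_m$ by the modular form of weight 11
\begin{equation}\label{eq-Theta}
\Theta=128\,X\,\vartheta^{10}\,(3X^2+832\,\vartheta^8)=\sum_{m\geq1}a_m\,q^{m+1/4}.
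\end{equation}
Thus $a_1=384$, $a_2=137984$, $a_3=5457792$ and $a_4=79808256$. We set $a_m=0$ for $m\leq0$.

\begin{theorem}\label{thm-count}
The zero scheme in Theorem~\ref{thm-zeros} has exactly $a_{j-n}$ components of dimension $2n$.
\end{theorem}

\subsection{BPS cohomology with generic coefficients}
All objects in $\CM_v$ are stable with vanishing $\Ext^2$, so the BPS sheaf in class $v$ is the shifted constant sheaf. We compute its cohomology after a generic twist.

\begin{theorem}\label{thm-betti}
Let $L$ be a general rank one local system on $J$. Then
\[
\sum_k\dim H^{N+1+k}(\CM_v,\Phi^*L)\,t^k=\operatorname{Coeff}_{q^j}\left(\frac{\sum_{m\geq1}a_mq^m}{\prod_{m\geq1}(1-t^2q^m)(1-q^m)^{22}(1-t^{-2}q^m)}\right).
\]
\end{theorem}

So these Betti numbers depend only on the dimension of $\CM_v$, as for moduli of sheaves on a K3 surface. They are non-zero precisely when $k$ is even and $|k|\leq(N-1)/2$. Setting $t=1$ gives the Euler characteristic.

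\begin{example}
For $N=5$ the space $\CM_v$ is a sixfold, and $\omega_Q$ vanishes along $384$ K3 surfaces and $137984$ points. The twisted Betti numbers are $b_4=b_8=384$ and $b_6=146432$.
\end{example}

\begin{remark}
We do not treat imprimitive classes or classes of even square, for which $\CM_v$ can be singular. Nor do we compute the Betti numbers for the trivial local system.
\end{remark}

\subsection{Earlier work}
The study of $\Phi$ in arbitrary dimension is proposed in \cite{PPZ} and \cite[Question~8.11]{LLPZ}. The Fano surface was analysed by Welters \cite{W}, and the classes with $N=2$ in \cite{APR}. Euler characteristics of Lagrangian fixed loci of dimensions two and three are computed in \cite{Be,R}. Products of a Noether--Lefschetz series and G\"ottsche's series are known from the Donaldson--Thomas theory of K3 fibrations \cite{GS}. Vanishing cycles are used to pass between different moduli problems in \cite{MS}.

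The main step here is that a zero of $\omega_Q$ selects a member of the pencil $S_c$. The parameter $c$ is the square of a null-homotopy (Proposition~\ref{prop-lift}). The construction is a variant of the higher homotopies of Shamash and Eisenbud \cite{E}. Our treatment of $\sigma_c$ follows that of the branch surface in \cite[\S6]{PPZ}, and the count uses the method of Maulik--Pandharipande \cite{MP}.

\subsection{Notation}
The ground field is $\CC$. The variables $x_i$ have degree 1, and $z,y$ have degree 2. We put $A=\CC[x,z]$, $B=A[y]$ and
\[
W=f+z^2\in A,\qquad W_c=W+Qy+cy^2\in B\quad(c\in\CC).
\]
We also put $S_0=\{Q=0\}\subset Y$. Degrees of curves are taken with respect to $H=c_1(\mathcal O(1))$.

\section{Matrix factorisations}

\subsection{Conventions}
Let $g$ be homogeneous of degree 4 in a graded polynomial ring. A \emph{factorisation} of $g$ is a finitely generated graded free module $P=P^0\oplus P^1$ with an odd endomorphism $d$ of degree 2 such that $d^2=g$. We denote the homotopy category by $\MF(g)$. If $\iota$ is the parity change and $(1)$ the grading shift, then $[1]=\iota(2)$. Hence $\Ext^n(E,\iota^kE')$ is the space of closed maps of parity $n+k$ and degree $2n$, modulo exact ones.

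Every object has a minimal model, in which $d$ has no invertible entries, and this model is unique up to strict isomorphism. Differentiating $d^2=g$ shows that the partial derivatives of $g$ are null-homotopic.

Orlov's theorem \cite{O} gives equivalences
\[
\CK\simeq\MF(W),\qquad D^b(S_c)\simeq\MF(f_c)\quad\text{for $S_c$ smooth}.
\]
The second one sends skyscraper sheaves to Koszul factorisations of points. It sends the class of a factorisation to the class of its cokernel sheaf, modulo the classes $[\mathcal O(k)]$. We normalise it so that $(1)$ becomes $-\otimes\mathcal O(1)$ followed by the spherical twist in $\mathcal O$ \cite[\S5]{BFK}.

\subsection{The category $\CK$}\label{sec-K}
We use the following facts; see \cite[\S1]{PPZ} and \cite{PY}. The Serre functor of $\CK$ is $\mathsf S=\iota[2]$. The involution $\iota$ acts trivially on $\Lambda$ and fixes $\sigma=(Z,\CP)$. The central charge is an isomorphism $\Lambda\otimes\mathbb R\to\CC$. Up to the action of $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$, $\sigma$ is the only Serre invariant stability condition, so every autoequivalence preserves it up to this action.

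By \cite[Theorem~1.2]{APR} the projections to $\CK$ of the skyscraper sheaves of $Y$ are stable of the same phase. Therefore so are the Koszul factorisations of $W$ attached to the points of $Y$.

For $E\in\CM_v$ we have $\dim\Ext^1(E,E)=N+1$, so $\Ext^2(E,E)=0$. Stability and Serre duality give
\begin{equation}\label{eq-van}
\Hom(E,E)=\CC,\qquad\Ext^{<0}(E,E)=0,\qquad\Ext^{\leq0}(E,\iota E)=0 .
\end{equation}

\subsection{One-forms}
By Serre duality the cotangent space of $\CM_v$ at $E$ is $\Ext^1(E,\iota E)$. All Ext groups have constant dimension on $\CM_v$, so this identification holds in families and commutes with base change. Multiplication by $Q$ is closed and even of degree 2. It therefore defines a one-form $\omega_Q$. A family lies in the zero scheme of $\omega_Q$ exactly when $Q$ is null-homotopic on it, locally on the base.

\begin{lemma}\label{lm-forms}
There is a linear isomorphism $Q\mapsto\xi_Q$ from quadratic forms to $H^0(J,\Omega^1)=H^1(Y,\Omega^2)$ such that $\omega_Q=\Phi^*\xi_Q$.
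\end{lemma}
\begin{proof}
Multiplication by $Q$ is a morphism of dg functors $\mathrm{id}\to(2)=\mathsf S[-1]$. It thus defines a class
\[
\xi_Q\in HH_1(\CK)=HH_1(Y)=H^1(Y,\Omega^2).
\]
Up to a universal constant, the differential of $\Phi$ sends $e\in\Ext^1(E,E)$ to $\operatorname{tr}(e\circ\operatorname{at}_E)\in H^2(Y,\Omega^1)$, where $\operatorname{at}_E$ is the Atiyah class \cite{BF}. The Serre dual of this map is the evaluation $HH_1(Y)\to\Hom(E,\mathsf SE[-1])$ \cite{C}. After rescaling, $\Phi^*\xi_Q=\omega_Q$.

Both spaces have dimension 10, so it remains to prove injectivity. If $\xi_Q=0$, then $Q$ is null-homotopic on every factorisation, and so lies in the ideal generated by the entries of $d$. Take the Koszul factorisation of a point $p\in Y$ with $z(p)=0$. Its entries are linear forms vanishing at $p$, cubics, and $z$. Hence $Q(p)=0$. So $Q$ vanishes on $\{f=0\}$ and is zero.
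\end{proof}

\section{The computation}

\subsection{The pencil}
\begin{lemma}\label{lm-generic}
For very general $(f,Q)$ the following hold.
\begin{enumerate}
\item The surfaces $\{f=0\}$ and $S_0$ are smooth and contain no curve of odd degree.
\item If $c\neq0$ and $S_c$ is singular, then it has a single node and no curve of odd degree.
\item If $c\neq0$ and $S_c$ is smooth, then no line bundle of odd degree on $S_c$ extends to the first order deformation $\{f_c+\eps Q^2=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a non-degenerate $Q$. A very general quartic has Picard group $\ZZ H$. The surface $S_0$ is a very general double quadric. Its Picard group is generated by the two rulings, which have degree 2. This proves (1).

Let $V$ be the 35-dimensional space of quartic forms. The $f_c$ lie in a very general fibre of $\pi\colon V\to V/\CC Q^2$. A very general singular quartic has one node, and the Picard group of its resolution is generated by $H$ and the exceptional curve. So the quartics violating (2) lie in countably many subvarieties of codimension at least two. A very general fibre of $\pi$ avoids them.

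Finally, the pairs consisting of a smooth quartic form and a divisor class of odd degree form countably many smooth 34-dimensional varieties immersed in $V$. Their tangent spaces consist of the directions along which the class extends. By Sard's theorem $\pi$ is \'etale on each of these varieties over a very general point. This is (3).
\end{proof}

We assume these properties from now on. Setting $y=0$ defines a functor
\[
U=U_c\colon\MF(W_c)\longrightarrow\MF(W)=\CK .
\]
If $c\neq0$, choose $\lambda$ with $\lambda^2=-c$. Then
\begin{equation}\label{eq-kn}
W_c=f_c+u_+u_-,\qquad u_\pm=z\pm\lambda(y+Q/2c).
\end{equation}
Tensoring with the factorisation $(u_+,u_-)$ is Kn\"orrer's equivalence $\MF(f_c)\simeq\MF(W_c)$ \cite{Kn}. It is $\CC[x]$-linear and commutes with $(1)$. When $S_c$ is smooth we use it to identify $\MF(W_c)$ with $D^b(S_c)$.

\subsection{Lifting a zero}
\begin{proposition}\label{prop-lift}
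Let $E\in\CM_v$. Then $\omega_Q$ vanishes at $E$ if and only if $E\cong U_cG$ for some $c\in\CC$ and $G\in\MF(W_c)$. In this case $c$ is unique and $G$ is unique up to isomorphism.

Moreover, every first order deformation of $E$ inside the zero scheme is the restriction to $y=0$ of a factorisation of $W_c+\eps c'y^2$ which deforms $G$, for some $c'\in\CC$.
\end{proposition}
\begin{proof}
The derivative $\partial_yW_c=Q+2cy$ is null-homotopic on $G$. Hence $Q$ is null-homotopic on $UG$.

Conversely, let $E=(P,d)$ and suppose $Q=[d,h_1]$. We look for $D=d+\sum_{k\geq1}y^kh_k$ with $D^2=W_c$, where $h_k$ is an odd endomorphism of $P$ of degree $2-2k$. The remaining equations are
\[
[d,h_2]=c-h_1^2,\qquad[d,h_k]=-\sum_{0<l<k}h_lh_{k-l}\quad(k\geq3).
\]
Suppose they hold in orders less than $k$. The truncation of $D$ commutes with its own square, so the right hand side in order $k$ is closed. It is even of degree $4-2k$, and defines a class in $\Ext^{2-k}(E,\iota^kE)$. By \eqref{eq-van}, for $k=2$ this class vanishes for exactly one $c$, and for $k\geq3$ it always vanishes. So the equations can be solved. The sum is finite because $P$ has no endomorphisms of very negative degree.

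For uniqueness we may take $E$ and $G$ minimal, since $U$ preserves minimality. It then suffices to compare two solutions $(D,c)$ and $(\tilde D,\tilde c)$ with the same $d$. The difference $\tilde h_1-h_1$ is closed, and it is exact because $\Hom(E,\iota E)=0$. After conjugating by an automorphism $1+yb$ we have $\tilde h_1=h_1$. Then $\tilde c-c$ is null-homotopic, so $\tilde c=c$. If the two solutions agree below order $k\geq2$, then $\tilde h_k-h_k$ defines a class in $\Ext^{1-k}(E,\iota^kE)=0$. We remove it by conjugating with some $1+y^kb$. The process ends for degree reasons.

For a first order deformation of $E$ the endomorphism ring is $\CC[\eps]$, and the other groups in \eqref{eq-van} still vanish. So the existence proof works over $\CC[\eps]$. By uniqueness its result reduces to $(c,G)$ modulo $\eps$.
\end{proof}

\subsection{The degenerate members}
Here we use that $N$ is odd.

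\begin{lemma}\label{lm-parity}
Suppose that $c=0$ or that $S_c$ is singular. Then $N(UG)$ is even for all $G\in\MF(W_c)$.
\end{lemma}
\begin{proof}
For a factorisation $E$ let $\zeta(E)=\sum_e i^{\deg e}\in\ZZ[i]$, where $e$ runs over a homogeneous basis of $P^0\oplus P^1$. On $\MF(W)$ this is a linear combination of the Euler pairings of $E$ with the twists of the Koszul factorisation of the residue field. It therefore defines a homomorphism $\zeta\colon\Lambda\to\ZZ[i]$.

The functor $(1)$ acts on $\Lambda$ as an isometry of square $-1$, and it multiplies $\zeta$ by $i^{-1}$. Hence $|\zeta|^2=\mu N$ for some integer $\mu$. A line in $Y$ is cut out by equations of degrees $1,1,2$, so its Koszul factorisation has $|\zeta|=|1+i|^2\cdot2=4$. Thus $\mu$ divides 16. Since $\zeta(UG)=\zeta(G)$, it suffices to prove that $(1+i)^5$ divides $\zeta(G)$.

For a finitely generated graded $B$-module $M$ with Hilbert series $H_M$, put
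\[
h_M(t)=(1-t)^4(1-t^2)^2H_M(t)\in\ZZ[t^{\pm1}].
\]
Then $\zeta(G)=h_M(i)$, where $M$ is the cokernel of $d\colon P^1(-2)\to P^0$. This is a module over $\bar B=B/(W_c)$.

Write $B=A'[u']$ and $W_c=g+uu'$ with $g,u\in A'$. For $c=0$ take $(A',g,u,u')=(A,W,Q,y)$. For $c\neq0$ take $(\CC[x,u_+],f_c,u_+,u_-)$. In both cases $R_c=A'/(g,u)$ is the homogeneous coordinate ring of $S_c$. It is a domain, finite over $\CC[x]$.

We have $\bar B[u^{-1}]=A'[u^{-1}]$. Take a finite free resolution of the $A'$-module spanned by homogeneous generators of $M$, and tensor it with $\bar B$. The result is a resolution of $M$ after inverting $u$. So in the Grothendieck group $M$ is a combination of twists of $\bar B$ and of modules $M'$ over $\bar B/(u)=R_c[u']$. The former contribute nothing, as $h_{\bar B}=1-t^4$. For the latter,
\[
(1-t^2)H_{M'}=H_{\operatorname{coker}u'}-t^2H_{\ker u'} .
\]
The other factor $1-t^2$ in $h_{M'}$ equals 2 at $t=i$. It follows that $\zeta(G)/2$ is a $\ZZ[i]$-linear combination of the values at $t=i$ of the polynomials $(1-t)^4H_{R_c/\mathfrak p}(t)$, for homogeneous primes $\mathfrak p\subset R_c$.

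For $\mathfrak p=0$ this polynomial is $1-t^4$. If $\mathfrak p$ defines a curve, it is $(1-t)^2p(t)$ with $p(1)$ the degree of the curve. The degree is even by Lemma~\ref{lm-generic}, so $1+i$ divides $p(i)$. For all other primes the polynomial is divisible by $(1-t)^3$. In every case the value is divisible by $(1+i)^3$, which proves the claim.
\end{proof}

\subsection{The smooth members}
In this subsection $c\neq0$ and $S_c$ is smooth. For a Mukai vector $w=(r,\beta,s)$ put
\[
\delta=\beta\cdot H,\qquad\Delta(\beta)=\delta^2-4\beta^2,\qquad a=r-s,\qquad b=\delta+r+s .
\]
Then $a+b\equiv\delta\pmod 2$, and expanding $w^2=\beta^2-2rs$ gives
\begin{equation}\label{eq-square}
w^2=\frac{a^2+b^2}{2}-\frac{(2b-\delta)^2+\Delta(\beta)}{4}.
\end{equation}

\begin{lemma}\label{lm-lattice}
If $G$ has Mukai vector $w$, then $N(UG)=a^2+b^2$.
\end{lemma}
\begin{proof}
Multiplication by $y$ is injective on the complex of maps $G\to G$, and its cokernel is the complex of maps $UG\to UG$. We obtain an exact sequence
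\[
\cdots\to\Ext^{n-1}(G,\iota G)\to\Ext^n(G,G)\to\Ext^n(UG,UG)\to\Ext^n(G,\iota G)\to\cdots .
\]
Hence $N(UG)=\langle w,w+\iota w\rangle$. The grading shift acts by
\[
T(r,\beta,s)=(-s-\delta-2r,\ \beta+rH,\ -r),
\]
and $\iota$ acts by $-T^2$. Put $e_1=(1,0,-1)$ and $e_2=(-1,H,-1)$. These vectors are orthogonal of square 2, with $Te_1=e_2$ and $Te_2=-e_1$. Their orthogonal complement is rationally spanned by $(2,-H,2)$, on which $T=-1$, and by the divisor classes orthogonal to $H$, on which $T=1$. So $\iota$ is $+1$ on $e_1,e_2$ and $-1$ on the complement. Therefore $N(UG)=\langle w,e_1\rangle^2+\langle w,e_2\rangle^2=a^2+b^2$.
\end{proof}

In particular the map $w\mapsto U(w)$ is the map $w\mapsto(a,b)$ followed by an isometric embedding of its image into $\Lambda$.

\begin{proposition}\label{prop-stab}
The pair $\sigma_c=(Z\circ U,\ U^{-1}\CP)$ is a stability condition in $\Stab^\dagger(S_c)$.
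\end{proposition}
\begin{proof}
We use Polishchuk's criterion \cite[Theorem~2.1.2]{P}. Suppose an exact functor $U$ extends to categories with coproducts, commutes with coproducts, and has a left adjoint $U'$ preserving the small subcategories. Suppose also that $U$ detects both vanishing and membership in the small subcategory. Then a t-structure for which $UU'$ is right t-exact pulls back to a t-structure along $U$.

For the large categories we take factorisations of arbitrary rank. Let $K$ be the factorisation $(y,Q+cy)$ of $Qy+cy^2$, with both generators in degree 0. The pushforward $R(E)=E\otimes_AK$ along $\{y=0\}$ is right adjoint to $U$, and $U'=\iota R$ is left adjoint to $U$. The object $UU'E$ is an extension of $E$ and $\iota E$. Since $\iota$ fixes $\sigma$, the functor $UU'$ is t-exact for each t-structure $\CP(>\phi)$.

The object $RUG$ is the cone of $y\colon G(-2)\to G$. As $W_c$ has an isolated singularity, some power $y^m$ lies in the Jacobian ideal and acts by zero. So $G$ is a direct summand of the cone of $y^m$, which is an iterated extension of twists of $RUG$. Hence $UG=0$ implies $G=0$. Since $D^b(S_c)$ is idempotent complete, $UG\in\MF(W)$ likewise implies $G\in\MF(W_c)$.

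Thus all the t-structures $\CP(>\phi)$ pull back, and their truncations give Harder--Narasimhan filtrations. So $\sigma_c$ is a numerical stability condition. It is locally finite because its central charge has discrete image.

By \cite[\S\S10--11]{Br}, such a stability condition lies in $\Stab^\dagger$ if three conditions hold: the real and imaginary parts of the central charge span a positive plane, no $(-2)$-class is orthogonal to this plane, and all skyscraper sheaves are stable of the same phase.

The plane is spanned by $e_1,e_2$, so it is positive. If $a=b=0$ and $w^2=-2$, then \eqref{eq-square} gives $\beta^2=\delta^2/2-2$. By the Hodge index theorem $(\delta,\beta^2)$ is $(0,-2)$ or $(\pm2,0)$, and neither occurs on a smooth quartic. Finally let $p\in S_c$ be cut out by linear forms $l_1,l_2,l_3$. By \eqref{eq-kn}, $U\mathcal O_p$ is the Koszul factorisation on $l_1,l_2,l_3,\,z-Q/2\lambda$, up to a twist and shift independent of $p$. These equations define a point of $Y$. By Section~\ref{sec-K} the objects $U\mathcal O_p$ are stable of the same phase, and hence so are the $\mathcal O_p$.
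\end{proof}

\subsection{The zero scheme}
\begin{proof}[Proof of Theorem~\ref{thm-zeros}]
Let $U_c(w)=v$. Since $v$ is primitive, so is $w$. An object of class $w$ is $\sigma_c$-semistable exactly when its image is $\sigma$-semistable, and then both are stable. By the theorem of Yoshioka and Bayer--Macr\`i \cite[Theorems~2.15 and 3.6]{BM}, the space $\CM_{\sigma_c}(S_c,w)$ is non-empty if and only if $w^2=2n-2\geq-2$. It is then smooth, projective and connected, and deformation equivalent to the Hilbert scheme of $n$ points on a K3 surface.

Let $\mathcal Z$ be the zero scheme. The dg functors $U_c$ define morphisms from these moduli spaces to $\mathcal Z$. By Proposition~\ref{prop-lift} and Lemma~\ref{lm-parity}, together they are bijective on points. By Lemma~\ref{lm-lattice} the degree $\delta$ is odd, so by Lemma~\ref{lm-generic}(3) there are only countably many pairs $(c,w)$. The images are closed, irreducible and disjoint, and they cover $\mathcal Z$. So there are finitely many of them, and they are the connected components of $\mathcal Z$.

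It remains to show that $T_E\mathcal Z$ lies in the image of $\Ext^1(G,G)$ for $E=UG$. Indeed, $\mathcal Z$ is then smooth by a dimension count, and a bijective morphism of smooth complex varieties is an isomorphism.

Write $D$ for the differential of $G$. By Proposition~\ref{prop-lift} a tangent vector to $\mathcal Z$ comes from some $D+\eps D'$ with $[D,D']=c'y^2$. If $c'=0$, then $D'$ defines the required class in $\Ext^1(G,G)$.

Suppose $c'\neq0$. Then $y^2$ is null-homotopic on $G$. So is $Q+2cy$, and therefore so is $Q^2$. Hence $Q^2$ is null-homotopic on the object of $\MF(f_c)$ corresponding to $G$. This means that the object extends to a factorisation of $f_c+\eps Q^2$. Its cokernel sheaf is then a vector bundle on $S_c$ which extends to the deformed surface. The determinant of this bundle has degree congruent to $\delta$ modulo 4, which is odd. This contradicts Lemma~\ref{lm-generic}(3).
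\end{proof}

\subsection{Counting the components}
Define the Noether--Lefschetz series
\[
F_1=2\sum_{\substack{c\neq0\\S_c\text{ smooth}}}\ \sum_{\substack{\beta\in\Pic(S_c)\\\beta\cdot H=1}}q^{\Delta(\beta)/8}.
\]

\begin{lemma}\label{lm-count}
The number of components of $\mathcal Z$ of dimension $2n$ is the coefficient of $q^{j-n+1/4}$ in $\vartheta F_1$.
\end{lemma}
\begin{proof}
Only surfaces $S_c$ with a class of odd degree contribute. For such a surface $w\mapsto(a,b)$ is onto $\ZZ^2$, and the isometric embedding $\ZZ^2\to\Lambda$ is an isomorphism. So the condition $U_c(w)=v$ prescribes a pair $(a,b)$ with $a^2+b^2=N$. Given this pair, the vectors $w$ correspond bijectively to the classes $\beta$ of odd degree. By \eqref{eq-square}, the condition $w^2=2n-2$ becomes
\[
\frac{(2b-\delta)^2}{8}+\frac{\Delta(\beta)}{8}=j-n+\frac14 .
\]
As $\beta$ runs through a coset of $\ZZ H$, the number $\Delta(\beta)$ is constant and $2b-\delta$ runs through an odd residue class modulo 4. Summing over the coset gives $\vartheta\,q^{\Delta(\beta)/8}$. Each coset has a unique member of degree $\pm1$, and $\beta\mapsto-\beta$ exchanges the two signs.
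\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
We must show that $\vartheta F_1=\Theta$. Blowing up the curve $\{z=Q=0\}$ in $Y$ gives a family of K3 surfaces of degree 4 over $\PP^1$, with fibres $\{Q=2\lambda z\}$. The fibre at $\lambda$ is $S_{-\lambda^2}$, and the fibre at infinity is $\{f=0\}$. The pencil is anticanonical, so its Hodge bundle has degree 1. Each singular fibre has one node. As for Lefschetz pencils in \cite{MP}, we define its Noether--Lefschetz numbers by taking a double cover of the base and a small resolution, and dividing by 2.

By the theorem of Borcherds and Kudla--Millson, in the form given in \cite[\S4]{MP}, these numbers are the coefficients of a holomorphic vector-valued modular form $F=(F_r)_{r\in\ZZ/4}$ of weight $21/2$ with $F_1=F_3$. It transforms under the same representation as
\[
\theta=(\theta_r),\qquad\theta_r=\sum_{k\equiv r\ (4)}q^{k^2/8},\qquad\theta_1=\vartheta .
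\]
The coefficient of $q^{\Delta/8}$ in $F_r$ counts classes of degree $r$ and discriminant $\Delta$ with intersection multiplicities. The constant term of $F_0$ is minus the degree of the Hodge bundle. By Lemma~\ref{lm-generic}, classes of degree 1 occur only on smooth fibres with $\lambda\neq0,\infty$, and with multiplicity one. Each $c$ comes from two values of $\lambda$. So the component $F_1$ is the series defined above.

If the coefficients $F_0[q^0]$, $F_1[q^{1/8}]$ and $F_2[q^{1/2}]$ of such a form vanish, then its quotient by $\eta^{24}$ is holomorphic of negative weight, hence zero. So the space of these forms has dimension at most 3. Let $\partial=q\frac{d}{dq}-\frac k{12}E_2$ be the Serre derivative in weight $k$. For
\[
F=\alpha_0E_4E_6\,\theta+\alpha_1E_4^2\,\partial\theta+\alpha_2E_6\,\partial^2\theta
\]
one finds
\begin{align*}
F_0[q^0]&=\alpha_0-\tfrac1{24}\alpha_1+\tfrac5{576}\alpha_2,\\
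F_1[q^{1/8}]&=\alpha_0+\tfrac1{12}\alpha_1-\tfrac1{144}\alpha_2,\\
F_1[q^{9/8}]&=-263\alpha_0+\tfrac{505}{12}\alpha_1+\tfrac{839}{144}\alpha_2 .
\end{align*}
These three linear forms are independent. Hence our $F$ has this shape and is determined by these three coefficients.

The first is $-1$. The second is $0$: a class with $\beta^2=0$ and degree 1 would be effective, hence a line, and lines have square $-2$. For the third we apply Theorem~\ref{thm-zeros} and Lemma~\ref{lm-count} with $N=1$. They show that $\omega_Q$ vanishes on the Fano surface at exactly $F_1[q^{9/8}]$ reduced points. This number is the second Chern number of that surface, which is $384$ by \cite{W}. Solving gives
\[
(\alpha_0,\alpha_1,\alpha_2)=\left(-\tfrac{17}{27},\ \tfrac{20}3,\ -\tfrac{32}3\right).
\]

Now $\vartheta=\eta(q^2)^2/\eta(q)$, and the ring of modular forms for $\Gamma_0(2)$ is $\CC[X,\vartheta^8]$. Comparing two coefficients in each case gives
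\[
E_4=X^2+192\vartheta^8,\quad E_6=X^3-576X\vartheta^8,\quad\frac{\partial\vartheta}{\vartheta}=\frac X{12},\quad\frac{\partial^2\vartheta}{\vartheta}=-\frac{X^2}{144}+\frac83\vartheta^8 .
\]
Substituting yields $F_1=X\vartheta^9(384X^2+106496\,\vartheta^8)$. This is $\Theta/\vartheta$.
\end{proof}

\section{Application to cohomology with generic coefficients}

\subsection{Vanishing cycles}
\begin{proof}[Proof of Theorem~\ref{thm-betti}]
Let $\mathcal F=R\Phi_*\CC[N+1]$, with perverse cohomology sheaves $\mathcal F_k$. By generic vanishing \cite{KW}, $H^l(J,\mathcal F_k\otimes L)=0$ for $l\neq0$ and general $L$. Hence
\[
\dim H^{N+1+k}(\CM_v,\Phi^*L)=\chi(J,\mathcal F_k).
\]
By \cite{FK}, the right hand side is the intersection number in $T^*J$ of the characteristic cycle of $\mathcal F_k$ with the graph of a general one-form $\xi$. The intersection is finite. By Lemma~\ref{lm-forms} we may take $\xi=\xi_Q$ with $Q$ very general.

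Write $\varphi$ for the perverse vanishing cycle functor of local primitives of $\xi$, or of $\omega_Q$. The perverse sheaf $\varphi\mathcal F_k$ has finite support. By the microlocal index formula \cite[Chapter~IX]{KS}, its length is the above intersection number. The functor $\varphi$ is t-exact and commutes with proper pushforward. Therefore
\[
\chi(J,\mathcal F_k)=\dim H^k(J,\varphi\mathcal F)=\dim H^k\bigl(\mathcal Z,\varphi\,\CC_{\CM_v}[N+1]\bigr).
\]

By Theorem~\ref{thm-zeros} the critical scheme $\mathcal Z$ is smooth. So a local primitive of $\omega_Q$ is, up to a constant, a non-degenerate quadratic form in suitable normal coordinates. On a component of dimension $2n$ the sheaf of vanishing cycles is thus a rank one local system placed in degree $-2n$. It is trivial, because the component is simply connected.

This component therefore contributes $t^{-2n}P_t(K3^{[n]})$, where $P_t$ is the Poincar\'e polynomial. By Theorem~\ref{thm-count} the total is $\sum_na_{j-n}t^{-2n}P_t(K3^{[n]})$. We conclude with G\"ottsche's formula \cite{G},
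\[
\sum_{n\geq0}t^{-2n}P_t(K3^{[n]})\,q^n=\prod_{m\geq1}\frac1{(1-t^2q^m)(1-q^m)^{22}(1-t^{-2}q^m)}.\qedhere
\]
\end{proof}

\subsection{Numerical checks}
The following comparisons are not used in the proofs.

The form $F$ found above has $F_0[q]=80$ and $F_2[q^{1/2}]=2$. The first value is the number of nodal fibres of the pencil, whose total space has Euler characteristic $-32=48-80$. The second counts the two rulings of $S_0$.

By \cite{PPZ}, $\CM_v$ is an \'etale double cover of the fixed locus of an involution on a moduli space of $K3^{[N+1]}$-type. Suppose this involution acts on cohomology through its action on the Mukai lattice, which has eigenvalues $1$ and $-1$ with multiplicities $2$ and $22$. The Lefschetz formula then predicts that $\chi(\CM_v)$ is twice the coefficient of $q^{N+1}$ in $\prod_m(1-q^m)^{-2}(1+q^m)^{-22}$. For $N=5$ this coefficient is $73600$. Theorem~\ref{thm-betti} gives $137984+24\cdot384=147200$, in agreement.

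\end{document}
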